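\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,OT1]{fontenc}
\def\SH{\mbox{\fontencoding{OT2}\selectfont\char88}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\rk{{\rm rk}}
\def\an{{\rm an}}
\def\ord{{\rm ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that a majority of elliptic curves over $\Q$\\
satisfy the Birch and Swinnerton-Dyer rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhargava, Skinner, and Zhang that more
than $66.48\%$ of elliptic curves over $\Q$, ordered by height, have equal
algebraic and analytic ranks and finite Tate--Shafarevich group.
\end{abstract}

\tableofcontents

\section{Introduction}

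For integers $A,B$ with $\Delta:=-4A^3-27B^2\neq0$, let $E_{A,B}$ be the curve
$y^2=x^3+Ax+B$, of height
$$H(E_{A,B}):=\max\{4|A|^3,27B^2\}.$$
Call $(A,B)$ \emph{reduced} at a prime $\ell$ unless $\ell^4\mid A$ and
$\ell^6\mid B$. The pairs reduced at every prime list each elliptic curve over
$\Q$ exactly once. We give a new proof of the following two results of Bhargava,
Skinner, and Zhang~\cite{BSZ}.

\begin{theorem}\label{bsd}
In the ordering by height, more than $66.48\%$ of elliptic curves over $\Q$ have
algebraic rank equal to analytic rank.
\end{theorem}

\begin{theorem}\label{sha}
In the same ordering, more than $66.48\%$ of elliptic curves over $\Q$ have
finite Tate--Shafarevich group.
\end{theorem}

Both follow from the inequality that we actually establish:
\begin{equation}\label{main}
\liminf_{X\to\infty}
\frac{\#\{E: H(E)<X,\ \rk(E)=\rk_\an(E)\le1,\ \#\SH(E)<\infty\}}
     {\#\{E:H(E)<X\}}
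\ \ge\ \frac23-\frac1{1000}\ >\ 66.56\%.
\end{equation}

The argument takes place in a single family, the set $F$ of curves with
$5\nmid A$. The dimension $s$ of the $5$-Selmer group satisfies, as does every
integer $s\geq0$,
\begin{equation}\label{ineq}
5^s\ \ge\ 1+4\cdot{\bf 1}_{s\text{ odd}}+24\cdot{\bf 1}_{s\ge2}.
\end{equation}
By Bhargava and Shankar, the left side has average $6$ on $F$. We show that $s$
is odd for at least a quarter of $F$. Hence $s\le1$ for at least $5/6$ of $F$,
and so for at least $\frac56\cdot\frac45=\frac23$ of all curves. Known converses
to the theorem of Gross--Zagier and Kolyvagin apply to these curves, outside a
set of density less than $1/1000$.

The work lies in obtaining the quarter. We compare $E$ with its twist by $-1$.
By a theorem of Kramer, the change in parity is a product of local signs. Each is
determined by the rank of a pairing between points of the two curves, and this
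pairing is simply the Hilbert symbol $(x-x',-1)_v$ of the difference of their
$x$-coordinates. Four choices of points show that the sign at $2$ has mean
$\le0$. At every other place the mean is $\ge0$ for easy reasons. So the product
has mean $\le0$, and no local mean has to be evaluated.

The plan of combining the $5$-Selmer average with converse theorems and parity
is that of~\cite{BSZ}. The use of the twist by $-1$ is due to Wong~\cite{Wong}
and Bhargava--Shankar~\cite{BS3,BS5}, and \eqref{ineq} is a pointwise form of
the optimizations in \cite[\S6]{BS5} and \cite[\S3.5]{BSZ}. The following parts
of the proof in~\cite{BSZ} are no longer needed:
\begin{itemize}
\item the family of density $55.01\%$ with equidistributed root numbers, quoted
there from~\cite{BS5}, and the local root number computations of Rohrlich and
Halberstadt on which it rests;
\item Selmer averages over families defined by infinitely many congruences;
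\item the density computation involving $\mathfrak L$-invariants, and the
numerical Euler products;
\item the division of the curves into three sets, each with its own estimate.
\end{itemize}

Like~\cite{BSZ}, we quote the Selmer average, the parity theorem, and converse
theorems at an ordinary or multiplicative prime; we do not simplify their
proofs. For rank one at a multiplicative prime we use Castella~\cite{C} in place
of Skinner--Zhang~\cite{SZ}. This substitution is what removes the
$\mathfrak L$-invariants (see also Remark~\ref{count}). No result of~\cite{BSZ}
is used, and neither is the much stronger converse theorem announced
in~\cite{O}, which we discuss in \S4.

\section{Preliminaries}

We write $s_p(E)$ for the $\F_p$-dimension of the $p$-Selmer group of $E$, and
$w(E)$ for the root number.

\subsection{$p$-adic criteria for analytic rank 0 or 1}

\begin{theorem}\label{converse}
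Let $p\ge5$ be prime, and let $E/\Q$ have surjective mod $p$ Galois
representation. Let $r$ be the $\Z_p$-corank of its $p^\infty$-Selmer group, and
let $R$ be the set of primes $\ell\ne p$ of multiplicative reduction at which
$E[p]$ is ramified. Then $\rk_\an(E)=r$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] {\rm(\cite{SU}, \cite[Thm.~C]{S})} $r=0$, the reduction at $p$ is
good ordinary or multiplicative, and $R\ne\emptyset$.
\item[\rm(b)] {\rm(\cite[Thm.~1.4(i)]{Z})} $r=1$, the reduction at $p$ is good
ordinary, $\#R\ge2$, and $R$ contains every prime $\ell\equiv\pm1\pmod p$ of
multiplicative reduction.
\item[\rm(c)] {\rm(\cite[Thm.~1.1]{C})} $r=1$, the reduction at $p$ is
multiplicative, $E(\Q_p)[p]=0$, and $R$ contains a prime of nonsplit reduction.
\end{itemize}
\end{theorem}

Note that $r\le s_p(E)$. By Tate's uniformization, a multiplicative prime
$\ell\neq p$ lies in $R$ exactly when the $\ell$-adic valuation of the minimal
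discriminant is prime to $p$. If $\rk_\an(E)\le1$, then $\rk(E)=\rk_\an(E)$ and
$\SH(E)$ is finite, by Gross--Zagier~\cite{GZ} and Kolyvagin~\cite{Ko}.

\subsection{The average size of the 5-Selmer group}

\begin{theorem}[{Bhargava--Shankar \cite[Thm.~2]{BS5}}]\label{average}
In a family of curves $E_{A,B}$ defined by finitely many congruence conditions
and ordered by height, $5^{s_5(E)}$ has average $6$.
\end{theorem}

\subsection{Selmer parity and the twist by $-1$}\label{twist}

\begin{theorem}[{Dokchitser--Dokchitser \cite{DD}; Monsky \cite{M} for $p=2$}]
\label{parity}
For every $E/\Q$ and every prime $p$, we have
$w(E)=(-1)^{s_p(E)-\dim E(\Q)[p]}$.
\end{theorem}

Put $f(x)=x^3+Ax+B$. The twist of $E:y^2=f(x)$ by $-1$ is $E':-y^2=f(x)$, and
$x\mapsto-x$ identifies $E'$ with $E_{A,-B}$. We have $E[2]=E'[2]$.

We recall the standard description of local $2$-descent. Let $v$ be a place of
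$\Q$, let $A,B\in\Q_v$ with $\Delta\ne0$, and put
$L=\Q_v[\theta]=\Q_v[x]/(f)$. Then $H^1(\Q_v,E[2])$ is the group of classes of
square norm in $L^\times/L^{\times2}$. Its Tate pairing is the product
$(\ ,\ )_L$ of the Hilbert symbols of the field factors of $L$ (see, e.g.,
\cite[Prop.~2.16]{OD}). Away from the $2$-torsion, the Kummer homomorphisms are
$$E(\Q_v)\ni(x,y)\mapsto x-\theta,\qquad E'(\Q_v)\ni(x',y')\mapsto\theta-x'.$$
They are locally constant, so in computing with them we may avoid any finite set
of points. By Tate duality each of their images $W,W'$ is its own annihilator.
Therefore
$$\delta_v:=\dim_{\F_2}W/(W\cap W')$$
is the rank of the pairing $W\times W'\to\{\pm1\}$. In particular, $\delta_v$ is
unchanged by $B\mapsto-B$.

\begin{theorem}[{Kramer \cite{Kr}; see \cite[Thm.~2.7, Lemmas 2.9, 2.10]{MR}}]
\label{kramer}
For $E/\Q$ we have
$$s_2(E)+s_2(E')\equiv\sum_v\delta_v\pmod2.$$
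At an odd prime $\ell$, we have $\delta_\ell=0$ if $\ell$ splits in $\Q(i)$, or
the reduction is good, or the reduction is multiplicative with $\ord_\ell\Delta$
odd.
\end{theorem}

Thus $\delta_5=0$, and $\delta_\ell=0$ whenever $\ell$ is odd, $A,B\in\Z_\ell$,
and $\ell^2\nmid\Delta$.

\section{Proofs of Theorems \ref{bsd} and \ref{sha}}

\subsection{Setup and notation}

All densities and means are taken in order of height, and $\Z_\ell^2$ carries
its Haar probability measure. The number of integer pairs of height less than
$X$ is asymptotic to a constant times $X^{5/6}$. We use the following standard
sieve.

\begin{lemma}\label{sieve}
For each prime $\ell$, let $\phi_\ell:\Z_\ell^2\to[-1,1]$ be locally constant
where $\Delta\ne0$. Suppose that, for all large $\ell$, we have $\phi_\ell=1$
wherever $\ell^2\nmid\Delta$. Then $\prod_\ell\phi_\ell(A,B)$ has mean
$\prod_\ell\int\phi_\ell$ over the integer pairs with $\Delta>0$, and also over
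those with $\Delta<0$.
\end{lemma}

\begin{proof}
The locus $\Delta=0$ is closed and has measure zero. So for the product over
$\ell\le Y$, the assertion follows from equidistribution in residue classes. It
remains to bound the number of pairs of height less than $X$ with
$\ell^2\mid\Delta$ for some prime $\ell>Y\geq3$.

Discard the $O(X^{1/2})$ pairs with $AB\Delta=0$; then $\ell<\sqrt{2X}$. If
$\ell\mid A$, then $\ell\mid B$, which allows $O(X^{5/6}/\ell^2)$ pairs. For
each $A$ prime to $\ell$, there are at most two possibilities for $B$ modulo
$\ell^2$, which allows $O(X^{5/6}/\ell^2+X^{1/3})$ pairs in all. The sum over
primes $\ell$ is $O(X^{5/6}/Y+X^{5/6}/\log X)$. Now let $X\to\infty$, and then
$Y\to\infty$.
\end{proof}

In particular, the everywhere reduced pairs have density $1/\zeta(10)$ among all
pairs, and $F=\{E_{A,B}:5\nmid A\}$ has density
$\frac45(1-5^{-10})^{-1}>\frac45$ among all curves.

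\subsection{The density of curves to which the criteria apply}

\begin{lemma}\label{generic}
Outside a set of curves of upper density less than $1/1000$, every $E\in F$ with
$s_5(E)\le1$ has $\rk(E)=\rk_\an(E)\le1$ and finite $\SH(E)$.
\end{lemma}

\begin{proof}
We impose three conditions:
\begin{itemize}
\item[(i)] the mod $5$ representation is surjective;
\item[(ii)] at least two primes $\ell>5$ have nonsplit multiplicative reduction
and $\ord_\ell\Delta=1$;
\item[(iii)] no prime $\ell\ge5$ has $\ell\nmid A$ and $\ell^5\mid\Delta$.
\end{itemize}
Condition (i) holds with density one, by Duke~\cite{Du}.

A prime $\ell>5$ is as in (ii) if $\ell^2\nmid\Delta$ and
$f\equiv(x-c)^2(x+2c)\pmod\ell$ with $3c$ a nonsquare. This is a condition
modulo $\ell^2$, of probability $(\ell-1)^2/(2\ell^3)$. These conditions are
independent for distinct $\ell$, and the sum of their probabilities diverges.
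Hence the probability that fewer than two hold among $\ell\le Y$ tends to $0$ as
$Y\to\infty$. So (ii) holds with density one.

For each $A$ prime to $\ell$, at most two classes of $B$ modulo $\ell^5$ violate
(iii) at $\ell$. By Lemma~\ref{sieve}, the curves failing (iii) have density at
most
$$2\zeta(10)\sum_{\ell\ge5}\ell^{-5}\le
2\zeta(10)\Big(5^{-5}+7^{-5}+\int_{10}^\infty t^{-5}\,dt\Big)<\frac1{1000}.$$

Now let $E\in F$ satisfy (i)--(iii). Its equation is minimal at every
$\ell\geq5$, and has multiplicative reduction there exactly when
$\ell\mid\Delta$ and $\ell\nmid A$. If $5\nmid\Delta$, the reduction at $5$ is
ordinary, since the Hasse invariant is the coefficient $2A$ of $x^4$ in $f^2$.
If $5\mid\Delta$, the reduction is multiplicative, and by (iii) the Tate
parameter has valuation prime to $5$. The unramified quadratic extension of
$\Q_5$ does not contain $\mu_5$, so $E$ has no point of order $5$ over it, and
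$E(\Q_5)[5]=0$. Finally, for $p=5$ the set $R$ contains every multiplicative
prime $\ell>5$ by (iii), including two nonsplit ones by (ii). So if
$s_5(E)\le1$, one of the cases of Theorem~\ref{converse} applies, and
Gross--Zagier and Kolyvagin give the conclusion.
\end{proof}

\subsection{The local signs}

We keep the notation of \S\ref{twist}. The following formula is a direct
consequence of the Steinberg relation, and we claim no novelty for it.

\begin{lemma}\label{symbol}
If $x\ne x'$ in $\Q_v$, and $f(x)$ and $-f(x')$ are nonzero squares, then
$$(x-\theta,\ \theta-x')_L=(x-x',-1)_v.$$
\end{lemma}

\begin{proof}
Put $a=x-\theta$, $b=\theta-x'$, and $t=a+b=x-x'$. Expanding $(a/t,b/t)_L=1$ and
using $(t,t)_L=(t,-1)_L$ gives $(a,b)_L=(t,-ab)_L$. As $t\in\Q_v$, this equals
$(t,N(-ab))_v$. Now $N(-1)=-1$, while $N(a)=f(x)$ and $N(b)=-f(x')$ are squares.
\end{proof}

\begin{lemma}\label{easy}
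We have $\delta_\infty=0$ if $\Delta<0$, and $\delta_\infty=1$ if $\Delta>0$.
For each prime $\ell$, the function $\delta_\ell$ of $(A,B)\in\Z_\ell^2$ is
locally constant where $\Delta\ne0$.
\end{lemma}

\begin{proof}
The group $E(\R)/2E(\R)$ is trivial if $\Delta<0$ and has order $2$ if
$\Delta>0$. In the second case $f$ has three real roots, so there are $x<x'$
with $f(x)>0>f(x')$. The pairing is then nontrivial by Lemma~\ref{symbol}.

Over $\Q_\ell$, a cubic $f_1$ close enough to $f$ has a root $\theta_1\in L$
that is close to $\theta$ and generates $L$. Represent the finitely many
elements of $W$ as $x-\theta$, with $f(x)$ a nonzero square. For $f_1$ close
enough to $f$, each $f_1(x)$ is a square, and $x-\theta_1$ has the same square
class as $x-\theta$. So the Kummer image $W_1$ for $f_1$ contains $W$. Both are
their own annihilators in the same group, so $W_1=W$. Likewise $W_1'=W'$.
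\end{proof}

\begin{lemma}\label{two}
There is a subset of $\Z_2^2$ of measure $1/2$ on which $4\nmid B$ and
$\delta_2=1$.
\end{lemma}

\begin{proof}
Recall that, for a unit $u$, we have $(2^ku,-1)_2=-1$ exactly when
$u\equiv3\pmod4$. Write
$$f(x)-f(x')=(x-x')\,Q,\qquad Q=x^2+xx'+x'^2+A.$$
If $x,x'\in A+1+2\Z_2$, then $Q$ is odd. By Hensel's lemma, $f$ maps this disc
isometrically onto $A+B+1+2\Z_2$. Let $g$ be the inverse map. Consider the
following classes (omitting $\Delta=0$) and choices of $x,x'$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c}
 &\text{class}&\text{measure}&x&x'\\ \hline
1&(A,B)\equiv(2,2),\ (3,\pm1)\pmod4&3/16&g(1)&g(-1)\\
2&(A,B)\equiv(3,2),\ (0,\pm1)\pmod4&3/16&g(4)&g(-4)\\
3&A\equiv2\pmod4,\quad B\equiv1\pmod8&1/32&0&g(-4)\\
4&A\equiv1\pmod4,\quad B\equiv A+2\pmod8&1/32&-1&g(-1)
\end{array}
$$
These classes and the images of rows 3 and 4 under $B\mapsto-B$ are disjoint,
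and their total measure is $1/2$. It suffices to prove $\delta_2=1$ in each row.

\smallskip
\emph{The rank is at least one.} In each row, $f(x)$ and $-f(x')$ are nonzero
squares; in rows 3 and 4 this uses $f(x)\equiv1\pmod8$. By Lemma~\ref{symbol},
we need the odd part of $x-x'$ to be $3$ modulo $4$.

In rows 1 and 2 we have $x-x'=2/Q$ and $8/Q$ respectively, so we need
$Q\equiv3\pmod4$. If $A\equiv3\pmod 4$, then $x,x'$ are even and $Q\equiv A$.
Otherwise $x,x'$ are odd and $Q\equiv2+xx'+A$. Here $(xx',A)\equiv(3,2)$ in
row~1 and $(xx',A)\equiv(1,0)$ in row~2, so again $Q\equiv3\pmod 4$.

In row 3 we have $f(1)\equiv-4\pmod4$, so $x'\equiv1\pmod4$. In row 4 we have
$f(0)\equiv-1\pmod4$, so $x'\equiv0\pmod4$. In both, $x-x'\equiv3\pmod4$.

\smallskip
\emph{The rank is at most one.} On the other disc $A+2\Z_2$, the factor $Q$ is
even, so $f$ is constant modulo $4$. The constant is $B+2$ in row 4 and $B$ in
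the other rows, so it is nonzero. Replacing $B$ by $-B$ negates it, so we may
assume it is $2$ or $3$. Then no point of $E(\Q_2)$ has $x\in A+2\Z_2$.

Modulo $2$, the cubic $y^2=f(x)$ has three $\F_2$-points, of which the one with
$x=A$ is singular. Thus all of $E(\Q_2)$ reduces into the nonsingular locus, a
group of order $2$, and the kernel of reduction has index at most $2$. It is
enough to show that this kernel pairs trivially with $E'(\Q_2)$.

Let $(x,y)\in E(\Q_2)$ with $x\notin\Z_2$. In the equation
$y^2=x^3(1+Ax^{-2}+Bx^{-3})$, the valuation of $x$ must be even. The bracket
then lies in $1+16\Z_2$, so $x$ is a square. Let $(x',y')\in E'(\Q_2)$ with
$x'\neq x$ and $y'\neq0$. If $x'\in\Z_2$, then $x-x'\in x(1+4\Z_2)$. Otherwise
$-x'$ is a square by the same argument, and $x-x'$ is a sum of two squares. In
both cases $(x-x',-1)_2=1$.
\end{proof}

\subsection{A lower bound on the proportion of curves with odd 5-Selmer rank}

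\begin{theorem}\label{quarter}
The curves with $s_5(E)$ odd have lower density at least $1/4$ in $F$.
\end{theorem}

\begin{proof}
Since $E(\Q)[2]=E'(\Q)[2]$, Theorems~\ref{parity} and~\ref{kramer} give
$$w(E)\,w(E')=\prod_v(-1)^{\delta_v}.$$
Define $\phi_\ell=(-1)^{\delta_\ell}$ on the pairs in $\Z_\ell^2$ that are
reduced at $\ell$, have $\Delta\ne0$, and, if $\ell=5$, have $5\nmid A$. Put
$\phi_\ell=0$ elsewhere. These functions satisfy the hypotheses of
Lemma~\ref{sieve}, by Lemma~\ref{easy} and Theorem~\ref{kramer}. So the mean of
$w(E)w(E')$ on $F$ exists and is a positive multiple of
$$(\rho_--\rho_+)\prod_\ell\int\phi_\ell,$$
where $\rho_\pm$ is the density of pairs with $\pm\Delta>0$. We determine the
sign of each factor.
\begin{itemize}
\item $\rho_--\rho_+\ge0$, because $A>0$ forces $\Delta<0$.
\item $\int\phi_5\ge0$, because $\delta_5=0$.
\item $\int\phi_\ell\ge0$ for the other odd $\ell$, because $\phi_\ell=1$ on the
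set $\ell\nmid\Delta$, of measure $1-1/\ell>1/2$.
\item $\int\phi_2\le0$, by Lemma~\ref{two}.
\end{itemize}
The mean is therefore at most $0$, so $w(E)\ne w(E')$ for at least half of $F$.
Now $E\mapsto E'$ is a height-preserving involution of $F$. Hence exactly half
of these curves have $w(E)=-1$. Since $E(\Q)[5]=0$ with density one~\cite{Du},
Theorem~\ref{parity} for $p=5$ completes the proof.
\end{proof}

\subsection{A lower bound on the proportion of curves of analytic rank 0 or 1}

Inequality \eqref{ineq} is an equality for $s=0,1,2$, and its right side never
exceeds $29$, so it holds for all $s\ge0$. Let $\beta$ be the upper density in
$F$ of the curves with $s_5(E)\ge2$. Average \eqref{ineq} over $F$ with
$s=s_5(E)$. Theorems~\ref{average} and~\ref{quarter} give
$$6\ \ge\ 1+4\cdot\tfrac14+24\beta,$$
that is, $\beta\le1/6$. So the curves $E\in F$ with $s_5(E)\le1$ have lower
density at least $\frac56\cdot\frac45=\frac23$ among all curves.
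Lemma~\ref{generic} now gives \eqref{main}, and with it Theorems~\ref{bsd}
and~\ref{sha}.\qed

\section{Conclusion and future work}

A bare majority requires neither parity nor multiplicative reduction at $5$. The
family $5\nmid A\Delta$ has density greater than $16/25$. Dropping the middle
term of \eqref{ineq} shows that $s_5\le1$ for at least $19/24$ of it, and
$\frac{16}{25}\cdot\frac{19}{24}-\frac1{1000}>\frac12$.

\begin{remark}\label{count}
There is a reason beyond brevity for using \cite{C} in place of \cite{SZ}. The
theorem of \cite{SZ} restricts the $\mathfrak L$-invariant at a split
multiplicative prime. To impose this restriction, the proof of
\cite[Lemma~18]{BSZ} (July 2014 version) fixes $A$ and counts the classes of $B$
modulo $p^{k+2}$ for which $\Delta/p^k$ is a unit avoiding $p-1$ given unit
classes modulo $p^2$. The count stated there is $(2p-1)(p-1)$. But
$B\mapsto\Delta$ is an isometry on each of the two relevant residue discs, so
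the count appears to be $2\big(p(p-1)-(p-1)\big)=2(p-1)^2$. With this value the
density $.7918\ldots$ in that lemma becomes $.7838\ldots$, and the final
calculation of \cite{BSZ} gives about $65.98\%$. By \eqref{main}, the stated
bound of $66.48\%$ is nevertheless true.
\end{remark}

Our proof uses the condition $5\nmid A$ only to apply Theorem~\ref{converse}.
The same argument gives $s_5\le1$ for at least $5/6$ of any family defined by
finitely many congruences at $5$. A converse theorem in coranks $0$ and $1$, for
every curve and every prime, has recently been announced by OpenAI~\cite{O}.
Granting it, the Selmer bounds of \cite{BS5} immediately give $83.75\%$ in
Theorems~\ref{bsd} and~\ref{sha}. That deduction is shorter than ours, but it
moves the work into a converse theorem that covers supersingular and additive
reduction. Reaching $100\%$ along these lines would need further information on
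the distribution of Selmer groups, such as the average $p+1$ for arbitrarily
large primes $p$; compare \cite[\S4]{BSZ}.

\begin{thebibliography}{99}

\bibitem{BS3} M.~Bhargava and A.~Shankar, Ternary cubic forms having bounded
invariants, and the existence of a positive proportion of elliptic curves having
rank 0, \emph{Ann. of Math.} {\bf 181} (2015), 587--621.

\bibitem{BS5} M.~Bhargava and A.~Shankar, The average size of the 5-Selmer group
of elliptic curves is 6, and the average rank is less than 1, arXiv:1312.7859.

\bibitem{BSZ} M.~Bhargava, C.~Skinner, and W.~Zhang, A majority of elliptic
curves over $\Q$ satisfy the Birch and Swinnerton-Dyer conjecture,
arXiv:1407.1826.

\bibitem{C} F.~Castella, Exceptional zeros for Heegner points and $p$-converse
to the theorem of Gross--Zagier and Kolyvagin, arXiv:2409.01360.

\bibitem{DD} T.~Dokchitser and V.~Dokchitser, On the Birch--Swinnerton-Dyer
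quotients modulo squares, \emph{Ann. of Math.} {\bf 172} (2010), 567--596.

\bibitem{Du} W.~Duke, Elliptic curves with no exceptional primes,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 325} (1997), 813--818.

\bibitem{GZ} B.~Gross and D.~Zagier, Heegner points and derivatives of
$L$-series, \emph{Invent. Math.} {\bf 84} (1986), 225--320.

\bibitem{Ko} V.~Kolyvagin, Euler systems, in \emph{The Grothendieck Festschrift
II}, Birkh\"auser, 1990, 435--483.

\bibitem{Kr} K.~Kramer, Arithmetic of elliptic curves upon quadratic extension,
\emph{Trans. Amer. Math. Soc.} {\bf 264} (1981), 121--135.

\bibitem{MR} B.~Mazur and K.~Rubin, Ranks of twists of elliptic curves and
Hilbert's tenth problem, \emph{Invent. Math.} {\bf 181} (2010), 541--575.

\bibitem{M} P.~Monsky, Generalizing the Birch--Stephens theorem. I. Modular
curves, \emph{Math. Z.} {\bf 221} (1996), 415--420.

\bibitem{OD} E.~O'Dorney, Reflection theorems of Ohno--Nakagawa type for quartic
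rings and pairs of $n$-ary quadratic forms, arXiv:2204.10924.

\bibitem{O} OpenAI, The Selmer converse for elliptic curves at every prime,
preprint, September 2026, github.com/openai/math.

\bibitem{S} C.~Skinner, Multiplicative reduction and the cyclotomic main
conjecture for ${\rm GL}_2$, \emph{Pacific J. Math.} {\bf 283} (2016), 171--200.

\bibitem{SU} C.~Skinner and E.~Urban, The Iwasawa main conjectures for
${\rm GL}_2$, \emph{Invent. Math.} {\bf 195} (2014), 1--277.

\bibitem{SZ} C.~Skinner and W.~Zhang, Indivisibility of Heegner points in the
multiplicative case, arXiv:1407.1099.

\bibitem{Wong} S.~Wong, On the density of elliptic curves,
\emph{Compositio Math.} {\bf 127} (2001), 23--54.

\bibitem{Z} W.~Zhang, Selmer groups and the indivisibility of Heegner points,
\emph{Cambridge J. Math.} {\bf 2} (2014), 191--253.

\end{thebibliography}

\end{document}
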